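\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage[in]{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\bell}{\boldsymbol{\ell}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{propos}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Universal flexible polyhedra and the bellows problem in spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

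\begin{abstract}
Flexible polyhedra keep their volume in Euclidean and Lobachevsky spaces. In spheres they do not, and Gaifullin's counterexample to the Modified Bellows Conjecture left open what is conserved instead. We prove that embedded flexible polyhedra in~$\bS^n$, $n\ge3$, are universal: any compact family of measurable subsets of a domain can be approximated in measure by the regions enclosed by a single polyhedron flexing inside this domain. So no nonconstant continuous functional of the enclosed region is conserved. We also show that arithmetic constraints survive. The exponential of the suitably normalized volume is a polynomial on the configuration space, and the Modified Bellows Conjecture holds on average. For polyhedra with $m$ vertices, the edge length at which the Bellows Conjecture starts to fail has order~$m^{-1/(n-2)}$.
\end{abstract}

\maketitle

\section{Introduction}

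\subsection{Flexible polyhedra and their volumes}

Throughout the paper $n\ge3$, $\bS^n$ is the unit sphere in~$\E^{n+1}$, and $\sigma_n$ is its volume.

\begin{defin}
Let $K$ be an oriented closed $(n-1)$-dimensional pseudomanifold. A \textit{polyhedron} $P$ of combinatorial type~$K$ assigns a point $x_v\in\bS^n$ to each vertex~$v$, so that the vertices of each simplex are linearly independent. The spherical simplices they span give a map $K\to\bS^n$, and $P$ is \textit{embedded} if this map is injective. Faces of dimensions $n-1$ and $n-2$ are \textit{facets} and \textit{ridges}. The polyhedra with a given set~$\bell$ of edge lengths form the \textit{configuration space} $\Sigma(K,\bell)$, and a \textit{flex} is a continuous path in it. The \textit{oriented volume} $V(P)\in\R/\sigma_n\Z$ is the integral of the volume form over a chain bounded by~$P$.
\end{defin}

The Bellows Conjecture says that the volume does not change during a flex. It was proved in~$\E^3$ by Sabitov~\cite{Sab96}, and in~$\E^n$ and in odd-dimensional Lobachevsky spaces by Gaifullin~\cite{Gai14b,Gai15a}. The even-dimensional Lobachevsky case was settled in a recent preprint of Li~\cite{Li26}.

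The sphere is the remaining case. Alexandrov~\cite{Ale97} found a counterexample in an open hemisphere of~$\bS^3$. Gaifullin~\cite{Gai15b} found embedded counterexamples, lying close to a great sphere, in all dimensions. He also proved~\cite{Gai17} that the volume is constant if the polyhedron has $m$ vertices and its edges are shorter than~$2^{-m^2(n+4)}$.

It was expected in~\cite{Gai15b} that some analogue of the Bellows Conjecture holds for all spherical polyhedra. The candidate was the \textit{Modified Bellows Conjecture}. For $\eps\in\{\pm1\}^m$, let $P^\eps$ be the polyhedron with vertices~$\eps_vx_v$. The conjecture claimed that, for any flex, one of the $2^m$ volumes $V(P^\eps)$ is constant. In~\cite{Gai25} Gaifullin disproved it by means of exotic flexible octahedra in~$\bS^3$. Our aim is to find out what a spherical flex does preserve.

\subsection{Universality}

For an open set $U\subseteq\bS^n$, let $\CM(U)$ be the space of measurable subsets of~$U$ modulo null sets, with the metric $\vol(A\mathbin{\triangle}B)$. Our main result is that one polyhedron with rigid faces can imitate any compact family of such sets.

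\begin{theorem}\label{thm_main}
Let $U\subseteq\bS^n$ be a nonempty connected open set, $\mathcal A\subset\CM(U)$ a compact set, and $\epsilon>0$. Then there exist a triangulated $(n-1)$-sphere~$K$, edge lengths~$\bell$, and a continuous map $\mathcal A\to\Sigma(K,\bell)$, $A\mapsto P_A$, such that every $P_A$ is embedded in~$U$ and bounds a region $B_A\subset U$ with
$$
\vol(B_A\mathbin{\triangle}A)<\epsilon .
$$
\end{theorem}

In particular, any continuous motion of a measurable set is a uniform limit in~$\CM(U)$ of flexes of embedded polyhedra. For example, a polyhedron can be inflated inside~$U$ from less than one per cent to more than ninety-nine per cent of the volume of~$U$, whatever the shape and size of~$U$. Since $\CM(U)$ is path connected, we obtain the following.

\begin{cor}
Let $I$ be a continuous function on~$\CM(U)$. If the value of~$I$ on the enclosed region is constant during every flex of embedded polyhedra in~$U$, then $I$ is constant.
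\end{cor}

Thus the Bellows Conjecture in~$\bS^n$ cannot be rescued by weighting the volume, by replacing it with another continuous functional, or by asking only for approximate conservation in small domains.

\subsection{What remains of the Bellows Conjecture}

The constraints that survive involve the edge lengths. Denote by~$\varphi_F$ the oriented dihedral angle at a ridge~$F$.

\begin{theorem}\label{thm_poly}
Fix $K$ and~$\bell$.

\textnormal{(a)} There are rational numbers~$r_F$ such that a continuous branch of $V-\frac{\sigma_n}{2\pi}\sum_F r_F\varphi_F$ is constant during every flex.

\textnormal{(b)} The function $\exp(2\pi iV/\sigma_n)$ on~$\Sigma(K,\bell)$ is the restriction of a polynomial in the coordinates of the vertices.
\end{theorem}

\begin{theorem}\label{thm_average}
For any flex $P(t)$ there are nonnegative integers~$k_\eps$, not all zero, such that $\sum_\eps k_\eps V(P^\eps(t))$ is constant.
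\end{theorem}

The Modified Bellows Conjecture asked for such a sum with one term. Theorem~\ref{thm_average} is of interest only for odd~$n$, since $V(-P)=-V(P)$ for even~$n$.

\begin{theorem}\label{thm_edges}
If a polyhedron in~$\bS^n$ has at most $m$ vertices and its edges have length at most $m^{-1/(n-2)}$, then its volume is constant during every flex. There is a constant~$C_n$ such that, for all large~$m$, this fails with the bound $C_nm^{-1/(n-2)}$, even for embedded polyhedra.
\end{theorem}

\subsection{Structure of the paper}

In Section~\ref{section_nets} we construct flexible polyhedra that open from a flat position, and describe them to first order by bodies in a cylinder. The algebra used there is known. It is the recutting, or discrete Darboux (bicycle) transformation~\cite{Adl93,TaTs13}, and related structures govern flexible Voss nets and flat-foldable origami~\cite{SBH08,Tac09} and the simplest flexible cross-polytopes~\cite{Gai14c}. In Section~\ref{section_fold} we use this transformation to pleat a flexible polyhedron, keeping it embedded and losing no volume in the limit. In Section~\ref{section_pack} we show that pleated copies nest in each other, and deduce that they can fill almost all of any bounded open set. Section~\ref{section_universal} joins them into one polyhedron and proves Theorem~\ref{thm_main}.

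Theorems~\ref{thm_poly}--\ref{thm_edges} are proved in Section~\ref{section_volume}, which is independent of Sections~\ref{section_nets}--\ref{section_universal} and uses a spherical version of Li's argument~\cite{Li26}. Section~\ref{section_conclusion} answers a question from~\cite{Gai25} and poses another.

\section{Construction of flexible polyhedra from nets}\label{section_nets}

Write $\E^{n+1}=H\oplus\R$ and denote its points by~$(y,h)$. The $h$-axis is called \textit{vertical}. Let $y_0,\dots,y_{n-1}$ be the coordinates in~$H$, let $o$ be the first basis vector, and let $s_u$ be the reflection of~$H$ in~$u^\perp$. For $w\in H$, put $A_w(y,h)=(-hw,\langle w,y\rangle)$ and
\begin{equation}\label{eq_R}
R_w(t)=1+\frac{2(tA_w+t^2A_w^2)}{1+t^2|w|^2}=\exp\bigl(2tA_w+O(t^3)\bigr).
\end{equation}
This is the rotation through the angle $2\arctan(t|w|)$ about $H\cap w^\perp$, and $R_{-w}=R_w^{-1}$.

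A \textit{grid}~$G$ is a product of finitely many paths $\{0,\dots,N\}$, regarded as a cubical complex with origin~$0$. A \textit{net} is a map $I\mapsto p_I\in H$ on the vertices of~$G$ such that the product of the rotations $R_{p_J-p_I}(t)$ over the consecutive edges~$IJ$ of any closed path is identically~$1$. It suffices to check this on squares. A cube of~$G$ is \textit{regular} if the edge vectors $p_J-p_I$ at each of its corners are linearly independent.

\begin{propos}\label{propos_net}
\textnormal{(a)} The edge vectors at all corners of a regular cube~$C$ span the same subspace~$W(C)$.

\textnormal{(b)} Let $p$ be a net on~$G$, and let $v_0\in H$ be longer than all its edge vectors. Then $p$ extends to a net on $G\times\{0,1\}$ with second layer $p'_I=p_I+v_I$, where $|v_I|=|v_0|$ and, for each edge~$IJ$,
\begin{equation}\label{eq_Darboux}
p'_J-p'_I=-s_{v_I-w}(w),\qquad w=p_J-p_I .
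\end{equation}
\end{propos}

\begin{proof}
(a) A square gives a relation $R_aR_b=R_cR_d$, where, up to sign, $a,b$ and $c,d$ are the edge vectors at two opposite corners. The terms of order~$t^2$ in the logarithms give $[A_a,A_b]=[A_c,A_d]$, that is, $a\wedge b=c\wedge d$. So all squares of~$C$ are planar, and adjacent corners give the same span.

(b) For $|v|>|w|$, put $v'=-s_{v-w}v$ and $w'=-s_{v-w}w$. Then $w+v'=v+w'$. We claim that
\begin{equation}\label{eq_square}
R_wR_{v'}=R_vR_{w'}.
\end{equation}
The four vectors lie in a plane~$\Pi$. Identify $\Pi\oplus\R$ with the imaginary quaternions. Then $R_w$ is conjugation by $1+t\tilde w$, where the tilde denotes a quarter turn in~$\Pi$. The map $-s_{v-w}$ is a reflection of~$\Pi$, so $\langle w,v'\rangle=\langle v,w'\rangle$ and $w\wedge v'=v\wedge w'$. Hence $(1+t\tilde w)(1+t\tilde v')=(1+t\tilde v)(1+t\tilde w')$, which is~\eqref{eq_square}.

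Next, substituting $z=i/|v|$ into~\eqref{eq_R}, we find
$$
R_w(z)^{-1}(-zv,1)=\frac{|v-w|^2}{|v|^2-|w|^2}\,(-zv',1).
$$
Transport $v_0$ along edge paths by the rule $v\mapsto v'$. Since $p$ is a net, the last formula shows that the result~$v_I$ does not depend on the path. This gives~\eqref{eq_Darboux}. By~\eqref{eq_square}, the net condition holds on the squares between the two layers, and therefore on the second layer too.
\end{proof}

Identify the set of non-vertical rays in~$\E^{n+1}$ with the cylinder $\CZ=\bS^{n-1}\times\R$ by normalizing $|y|=1$. Let $\mu$ be the product measure on~$\CZ$. The maps
\begin{equation}\label{eq_adm}
(y,h)\mapsto\bigl(\Phi y,\ ch+\langle q,y\rangle\bigr),\qquad \Phi\in O(H),\quad c\ne0,\quad q\in H,
\end{equation}
will be called \textit{admissible}. They multiply~$\mu$ by~$|c|$. If $\Phi=1$ and $c=1$, we speak of the \textit{shear by}~$q$.

For a complex~$K$ with $m$ vertices, let $\widehat K\subset\R^m$ be the cone of nonnegative vectors supported on simplices of~$K$. We use the $\ell^1$-norm in~$\R^m$. If a linear map $Q\colon\R^m\to\E^{n+1}$ is injective on~$\widehat K$, then
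\begin{equation}\label{eq_lip}
|Q(a)-Q(b)|\ge c\|a-b\|,\qquad a,b\in\widehat K,
\end{equation}
for some $c>0$, because the differences $a-b$ form a closed cone. The same inequality, with $c/2$, holds for all linear maps close to~$Q$.

\begin{defin}
Let $K$ be a finite disjoint union of piecewise linear $(n-1)$-spheres. A linear map $Q=(y,h)$ is a \textit{packing} if $Q$ is injective on~$\widehat K$, the map $y$ is injective on the cone over each simplex, and the images in~$\CZ$ of the components of~$K$ bound pairwise disjoint compact regions. These regions are the \textit{bodies} of~$Q$, their total measure is~$\mu(Q)$, and their projection to~$\bS^{n-1}$ is the \textit{shadow} of~$Q$.

A packing is \textit{hinged} if for each component of~$K$ we are given a net~$p$ and, for each vertex~$a$, a regular cube~$C(a)$, such that

(1) $y(a)\perp W(C(a))$ and $h(a)=\langle p_I,y(a)\rangle$ for $I\in C(a)$;

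(2) the cubes of the vertices of any simplex have a common corner.
\end{defin}

An embedded component bounds a compact region if and only if a generic vertical line meets it an even number of times. A generic point lies in this region if and only if an odd number of the intersections lie below it. Two such regions with disjoint boundaries are either disjoint or nested. The map~\eqref{eq_adm} takes hinged packings to hinged packings, the new net being $\Phi(cp+q)$.

Each component of a hinged packing defines a flex. Let $g_I(t)$ be the product of $R_{p_0}(t)$ and the rotations along an edge path from~$0$ to~$I$. By~(1), the vector $g_I(t)(y(a),0)$ is the same for all $I\in C(a)$. We take its direction as the position of the vertex~$a$. For a facet~$\Delta$, choose a corner~$I$ as in~(2) and put $g_\Delta=g_I$, $p_\Delta=p_I$. Then $\Delta$ undergoes the rigid motion
\begin{equation}\label{eq_motion}
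g_\Delta(t)=1+2tA_{p_\Delta}+O(t^2).
\end{equation}
We call $p_\Delta$ the \textit{slope} of~$\Delta$. Put $S_t(y,h)=(y,2th)$. By~\eqref{eq_motion}, the image of the moving polyhedron under~$S_t^{-1}$ converges to the given component of~$Q$ as $t\to0$.

\section{Pleating}\label{section_fold}

Let $X\subseteq\bS^{n-1}$ be compact. Let $\nu_1,\dots,\nu_N$ be unit vectors such that, on~$X$, the inequality $\langle\nu_{j+1},y\rangle\ge0$ implies $\langle\nu_j,y\rangle>0$. The \textit{creases}~$\nu_j^\perp$ cut~$X$ into the \textit{panels}
$$
X_j=\{y\in X:\langle\nu_j,y\rangle\ge0\ge\langle\nu_{j+1},y\rangle\},\qquad j=0,\dots,N,
$$
where conditions with undefined vectors are omitted. Put $\Phi_j=s_{\nu_1}\cdots s_{\nu_j}$ and $\Phi_0=1$. Choose $q_0,\dots,q_N\in H$ so that $q_j-q_{j-1}$ is a nonzero multiple of~$\Phi_j\nu_j$. Then the formula
$$
Z(y)=\bigl(\Phi_jy,\langle q_j,\Phi_jy\rangle\bigr),\qquad y\in X_j,
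$$
defines a continuous map $X\to\CZ$. We call $Z$ a \textit{pleat} if it is injective. For a large parameter~$\Lambda$, consider the measure-preserving admissible maps
$$
T_j(y,h)=\bigl(\Phi_jy,\ (-1)^jh+\Lambda\langle q_j,\Phi_jy\rangle\bigr).
$$

Fix a pleat and a packing~$Q$ with shadow in~$X$ and with no vertex over a crease. Taking the creases in turn, stellarly subdivide each edge crossing the crease at the crossing point. Then $K=K_0\cup\dots\cup K_N$, where $K_j$ is the subcomplex lying over~$X_j$. We consider linear maps~$Q_\Lambda$, defined on the vertices of the subdivided complex, such that
\begin{equation}\label{eq_approx}
T_j^{-1}Q_\Lambda=Q+O(1/\Lambda)\quad\text{on the vertices of }K_j,\qquad j=0,\dots,N.
\end{equation}
If we divide $h$ by~$\Lambda$, then such maps converge to $Z\circ y$.

\begin{propos}\label{propos_stable}
If \eqref{eq_approx} holds, then $Q_\Lambda$ is a packing for all large~$\Lambda$, and $\liminf\mu(Q_\Lambda)\ge\mu(Q)$.
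\end{propos}

\begin{proof}
The condition on simplices is open. By~\eqref{eq_lip}, $Q_\Lambda$ is injective on each~$\widehat K_j$. If $|j-k|\ge2$, then the images of~$K_j$ and~$K_k$ are disjoint, because $Z(X_j)\cap Z(X_k)=\varnothing$.

Consider adjacent panels. Put $Q'=T_{j-1}^{-1}Q_\Lambda$, $Q''=T_j^{-1}Q_\Lambda$, and $d=\langle\nu_j,y\rangle$. Then $Q'=TQ''$, where
$$
T(y,h)=(s_{\nu_j}y,\ -h+\lambda d)
$$
and $\lambda$ is a fixed nonzero multiple of~$\Lambda$. The linear function $l=d+2h/\lambda$ satisfies $l\circ T=d-2h/\lambda$. Hence $l\circ Q'$ has a negative limit at the vertices of~$K_{j-1}$ off the $j$th crease, and a positive limit at the vertices of~$K_j$ off this crease. At a vertex~$r$ on the crease we have $Q'(r)-Q''(r)\to0$. The last coordinate of this difference equals $\lambda\,l(Q'(r))$, so $l(Q'(r))=o(1/\Lambda)$.

Suppose that $Q'(a)=Q'(b)$, where $a\in\widehat K_{j-1}$ and $b\in\widehat K_j$. Write $b=b_0+b_+$, with $b_0$ supported on the crease and $b_+$ off it. Then $b_0\in\widehat K_{j-1}$ and $Q'(a-b_0)=Q'(b_+)$. Since $\|T\|=O(\Lambda)$, inequality~\eqref{eq_lip} gives $\|a-b_0\|\le O(\Lambda)\|b_+\|$. Applying~$l$, we obtain, with a constant $c>0$,
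$$
c\|b_+\|\le l\bigl(Q'(b_+)\bigr)=l\bigl(Q'(a-b_0)\bigr)\le o(1/\Lambda)\,\|a-b_0\|\le o(1)\,\|b_+\|.
$$
So $b_+=0$ and $a=b$. Thus $Q_\Lambda$ is injective on~$\widehat K$.

Now fix a component of~$K$ and a generic point $z=(y,h)$ with $y\in X_j$. The map $T_k^{-1}$ takes the vertical line through~$T_jz$ to the vertical line over $y^{(k)}=\Phi_k^{-1}\Phi_jy$. For large~$\Lambda$, the part of our component in~$K_k$ meets the latter line as many times under $T_k^{-1}Q_\Lambda$ as under~$Q$. This number is even, so the new component bounds a compact region.

If $k\ne j$ and this number is nonzero, then $y^{(k)}\in X_k$, and $Z(y^{(k)})$ and $Z(y)$ have different heights. So all the corresponding intersections lie on one side of~$T_jz$, at a distance of order~$\Lambda$. It follows that, for large~$\Lambda$, the point $T_jz$ lies in the new region if and only if $z$ lies in the old body. In particular, the new regions are not nested, so they are disjoint. Finally, choose compact sets of generic points of the old bodies, one over each panel, of total measure close to~$\mu(Q)$. For large~$\Lambda$ their images under the maps~$T_j$ are disjoint and lie in the new bodies. This proves the inequality.
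\end{proof}

\begin{propos}\label{propos_fold}
If $Q$ is hinged, then for all large~$\Lambda$ there is a hinged packing~$Q_\Lambda$ satisfying~\eqref{eq_approx}.
\end{propos}

\begin{proof}
We treat each component separately. When an edge~$ab$ is subdivided by a vertex~$r$ on the $j$th crease, put $C(r)=C(a)\cap C(b)$. Conditions~(1) and~(2) persist. Moreover,
\begin{equation}\label{eq_transv}
\nu_j\notin W(C(r)),
\end{equation}
since $y(a)$ is orthogonal to~$W(C(r))$ but not to~$\nu_j$.

We build a net on $G\times\{0,\dots,N\}$ whose layers satisfy
\begin{equation}\label{eq_layers}
p_I^{(j)}=\Lambda q_j+(-1)^j\Phi_jp_I+O(1/\Lambda).
\end{equation}
Start with $p^{(0)}=\Lambda q_0+p$. To pass from $p^{(j-1)}$ to~$p^{(j)}$, apply Proposition~\ref{propos_net}(b), choosing~$v_0$ so that \eqref{eq_layers} holds without error for $I=0$. The edge vectors of the layers are bounded, so $v_I=\Lambda(q_j-q_{j-1})+O(1)$ for all~$I$. Hence the reflections in~\eqref{eq_Darboux} differ by $O(1/\Lambda)$ from $s_{\Phi_j\nu_j}=\Phi_j\Phi_{j-1}^{-1}$. This gives~\eqref{eq_layers} for all~$I$.

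To a vertex $a\in K_j$ off the creases assign the cube $C'(a)=C(a)\times\{j\}$. To a vertex on the $j$th crease assign $C'(a)=C(a)\times\{j-1,j\}$. By~\eqref{eq_transv} and~\eqref{eq_layers}, these cubes are regular for large~$\Lambda$. The space $W(C'(a))$ is $O(1/\Lambda)$-close to $\Phi_jW(C(a))$ in the first case and to $\Phi_j(W(C(a))\oplus\R\nu_j)$ in the second. Both limits are orthogonal to~$\Phi_jy(a)$. Let $y_\Lambda(a)$ be the orthogonal projection of $\Phi_jy(a)$ to $W(C'(a))^\perp$, and define $h_\Lambda(a)$ by condition~(1). Then
$$
y_\Lambda(a)=\Phi_jy(a)+O(1/\Lambda),\qquad h_\Lambda(a)-\Lambda\langle q_j,y_\Lambda(a)\rangle=(-1)^jh(a)+O(1/\Lambda)
$$
for every $j$ with $a\in K_j$, which is~\eqref{eq_approx}. Condition~(2) holds, since a simplex of~$K_j$ with common corner~$I$ acquires the common corner~$(I,j)$. It remains to apply Proposition~\ref{propos_stable}.
\end{proof}

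\section{Dense packings}\label{section_pack}

\begin{propos}\label{propos_small}
Any neighbourhood of~$o$ in~$\bS^{n-1}$ contains the shadow of a hinged packing with one body.
\end{propos}

\begin{proof}
The wedge $0\le h\le y_0$ is the body of a hinged packing. Indeed, let $K$ be the boundary of the cross-polytope, $G=\{0,1\}$, $p_0=0$, and $p_1=o$. Send two opposite vertices to $(o,0)$ and $(o,1)$, with cubes $\{0\}$ and~$\{1\}$. Send the other vertices to the remaining basis vectors of~$H$ and their negatives, with cube~$G$.

A single crease~$\nu^\perp$, with $q_0=0$ and $q_1=\nu$, gives a pleat over the whole of~$\bS^{n-1}$. By Proposition~\ref{propos_fold}, we can therefore fold the shadow along any great sphere, up to an arbitrarily small error. (The crease is first moved slightly to avoid the vertices.) Folds do not increase distances, and any point can be sent to~$o$ by a fold fixing~$o$. Send the points of a finite, sufficiently dense subset of~$\bS^{n-1}$ to~$o$ one after another. The composite of these folds takes $\bS^{n-1}$ into the given neighbourhood.
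\end{proof}

These bodies may occupy a vanishing fraction of their convex hulls. The main step is to obtain a density that does not depend on the scale. Consider the boxes
$$
O_r=\{(y,h)\in\CZ:\ |y_i|<2ry_0\ \text{ for } 1\le i\le n-1,\quad 0<h<y_0\}.
$$

\begin{propos}\label{propos_density}
There is $\theta>0$ such that, for all sufficiently small~$r$, the box $O_r$ contains a hinged packing of measure at least $\theta\mu(O_r)$.
\end{propos}

\begin{proof}
By Proposition~\ref{propos_small} and an admissible map, we get a hinged packing in~$O_{1/4}$, of some measure $\mu_0>0$. Let $r$ be so small that $\cos^nr>3/4$ and $\tan r<3r/2$. We narrow the shadow in the directions $k=1,\dots,n-1$ in turn. Before each step the current packing~$Q$ will lie in $0<h<y_0$, with shadow in $X=\{y:|y_i|\le y_0\text{ for all }i\}$.

Introduce polar coordinates $y_0=\rho\cos\alpha$, $y_k=\rho\sin\alpha$; then $|\alpha|\le\pi/4$ on~$X$. Take creases $\alpha=\alpha_j$ that avoid the vertices. The maps~$\Phi_j$ preserve $\rho$ and the other coordinates. They replace $\alpha$ with~$\xi(\alpha)$, where $\xi$ is a zigzag function with slopes~$\pm1$. If the~$\alpha_j$ are closely and almost equally spaced, then $\xi$ ranges over an interval of length less than~$r$. Choose $q_j$ so that
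$$
\langle q_j,\Phi_jy\rangle=y_k\quad\text{for all }j.
$$
Then $q_j-q_{j-1}$ is a nonzero multiple of~$\Phi_j\nu_j$, since $\cos\alpha_j\ne0$. The map~$Z$ is injective, since $\rho$ and the height $\rho\sin\alpha$ determine~$\alpha$. Let $Q_\Lambda$ be given by Proposition~\ref{propos_fold}.

Let $\vartheta$ be the rotation of~$H$ that increases~$\alpha$ by~$1/\Lambda$. We claim that for large~$\Lambda$ the packings $\vartheta^eQ_\Lambda$, where $e\in\Z$ and $0\le e\le r\Lambda$, have pairwise disjoint bodies. It suffices to compare $Q_\Lambda$ with~$\vartheta^eQ_\Lambda$ for $e\ge1$.

By~\eqref{eq_approx}, the function
$$
\chi=\alpha-\xi\Bigl(\arcsin\frac{h}{\Lambda\rho}\Bigr)
$$
is $O(1/\Lambda)$ on the boundaries of the bodies of~$Q_\Lambda$. The same holds inside the bodies, since changing~$\alpha$ in either direction leads to the boundary. As $\vartheta^e$ increases~$\chi$ by~$e/\Lambda$, the claim holds for $e\ge e_0$, where $e_0$ is independent of~$\Lambda$.

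Now let $e$ be fixed. We have $\Phi_j^{-1}\vartheta\Phi_j=\vartheta^{(-1)^j}$ and $(\vartheta^ey)_k=y_k+ey_0/\Lambda+O(\Lambda^{-2})$. Therefore
$$
T_j^{-1}\vartheta^eT_j(y,h)=(y,\ h-ey_0)+O(1/\Lambda).
$$
The limit is the shear by~$-eo$, \textit{the same for all panels}. Since $Q$ lies in $0<h<y_0$, the union of~$Q$ and its image under this shear is a packing. The union of~$Q_\Lambda$ and~$\vartheta^eQ_\Lambda$ satisfies~\eqref{eq_approx} with respect to it. So Proposition~\ref{propos_stable} proves the claim for the finitely many $e<e_0$.

Take the union of all these copies, and rotate it so that $|\alpha|<r$ on it. Then $|y_k|/y_0<\tan r$, and the bounds for the other ratios $|y_i|/y_0$ have grown by a factor of at most $1/\cos r+o(1)$. Also $|h|\le\Lambda\rho/\sqrt2+O(1)<\Lambda y_0$. The admissible map $h\mapsto(h+\Lambda y_0)/(2\Lambda)$ brings the union back into $0<h<y_0$. There are at least $r\Lambda$ copies, so for large~$\Lambda$ the resulting measure is at least $r\mu(Q)/3$.

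By the choice of~$r$, the shadow stays in~$X$ throughout, and after $n-1$ steps the packing lies in~$O_r$. Its measure is at least $\mu_0(r/3)^{n-1}$, whereas $\mu(O_r)=O(r^{n-1})$.
\end{proof}

\begin{cor}\label{cor_fill}
For any bounded open set $O\subset\CZ$ and any $\delta>0$, there is a hinged packing in~$O$ of measure at least $(1-\delta)\mu(O)$.
\end{cor}

\begin{proof}
For small~$r$, every point of~$O$ lies in an admissible image of~$O_r$ with diameter of order~$r$ and measure of order~$r^n$. By the Vitali covering theorem, finitely many disjoint boxes of this kind inside~$O$ cover half of its measure. So $O$ contains a hinged packing of measure at least $\theta\mu(O)/2$. Repeat the argument for the complement of its bodies in~$O$. After $k$ steps the uncovered measure is at most $(1-\theta/2)^k\mu(O)$.
\end{proof}

\section{Construction of a universal polyhedron}\label{section_universal}

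We join polyhedra by \textit{tubes}. Suppose that several disjoint embedded polyhedra flex, the parameter ranging over a compact set. Suppose that two facets of different polyhedra and a polygonal arc move together as a rigid body. Let the arc join interior points of these facets, be transversal to them, and otherwise miss the polyhedra and the regions they enclose. Then we can form the connected sum along a rigid polyhedral tube around the arc. By compactness, the result is embedded for all values of the parameter if the tube is thin enough. We triangulate its rigid pieces once and for all. Spheres joined in the pattern of a tree give a sphere.

The bodies of a packing move relative to each other, so we also need flexible links between them.

\begin{propos}\label{propos_strut}
Let $\Gamma\subset\CZ$ be a vertical segment going up from the graph $h=\langle p^-,y\rangle$ to the graph $h=\langle p^+,y\rangle$, and let $\eta>0$. Then any neighbourhood of~$\Gamma$ contains a hinged packing with one body such that

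\textnormal{(a)} $\langle p^-,y\rangle-\eta<h<\langle p^+,y\rangle+\eta$ on the body;

\textnormal{(b)} the lowest point of the body on some vertical line is interior to a facet with slope $\eta$-close to~$p^-$, and the highest point on some vertical line is interior to a facet with slope $\eta$-close to~$p^+$.
\end{propos}

\begin{proof}
After a shear and a rotation, $p^-=0$, the segment lies over~$o$, and $p^+$ lies in the $(y_0,y_1)$-plane. Let $\alpha$ be the polar angle in this plane. Take a body from Proposition~\ref{propos_small} with a very small shadow~$X$. Take two generic creases $\alpha=\alpha_1$ and $\alpha=\alpha_2$, with $\alpha_1<\alpha_2$, that meet the interior of~$X$. Put $q_0=0$ and $q_2=p^+$. Choose $q_1$ in the same plane so that $\langle q_1,y\rangle$ vanishes at $\alpha=\alpha_1$ and equals $\langle p^+,y\rangle$ at $\alpha=2\alpha_1-\alpha_2$.

This is a Z-shaped pleat. Its outer panels lie in the two graphs, and the interior of its middle panel lies strictly between them. Apply Proposition~\ref{propos_fold} and divide $h$ by~$\Lambda$. The surface converges to~$Z(X)$, and by~\eqref{eq_layers} the slopes on~$K_0$ and~$K_2$ converge to $0$ and~$p^+$. This gives~(a). For~(b), take generic vertical lines through the outer panels.
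\end{proof}

We call such a body a \textit{strut}. Let $D\subset\bS^{n-1}$ be an open ball of radius less than~$\pi/2$ centred at~$o$, and let $0<\delta<1$. Consider the thin convex wedge
$$
\Omega_\tau=S_\tau\bigl(\{(y,h)\in\CZ:y\in D,\ -\delta y_0<h<y_0\}\bigr),
$$
regarded as a subset of~$\bS^n$.

\begin{propos}\label{propos_pixel}
For all small $\tau>0$, there is a flex $P(s)$, $0\le s\le1$, of a polyhedral sphere embedded in~$\Omega_\tau$, whose enclosed volume differs from $s\vol\Omega_\tau$ by at most $3\delta\vol\Omega_\tau$. The part of the enclosed region in $h<0$ is a nonempty convex set whose faces do not move.
\end{propos}

\begin{proof}
By Corollary~\ref{cor_fill}, take a hinged packing~$Q$ that fills at least the fraction $1-\delta$ of the set $\{y\in D,\ 0<h<y_0\}$. Add a \textit{floor}: a fixed convex polytope in~$\Omega_\tau$ of thickness~$O(\tau^2)$, whose top facet lies in $h=0$ and contains the shadow of~$Q$ in its interior. This facet has motion~$1$ and slope~$0$.

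\smallskip
\textsl{The tree.} For each body, take a generic point of its lower boundary close to a point where $h/y_0$ is smallest. Go down from it until another body or the floor is met. Since the bodies are a positive distance apart, the minimum of~$h/y_0$ on the body met is strictly smaller. So the resulting vertical segments join the bodies into a tree rooted at the floor. By genericity they are disjoint and end at interior points of facets.

Fix disjoint neighbourhoods of the segments that meet the bodies and the floor only near these endpoints. In much smaller neighbourhoods insert struts, taking for $p^\pm$ the slopes of the two facets. Their parameter~$\eta$ will be chosen below. The floor, the bodies, and the struts are the vertices of a rooted tree. Proposition~\ref{propos_strut}(b) gives, for each vertex~$B$ with parent~$B^-$, facets $\Delta\subset B$ and $\Delta^-\subset B^-$ with $|p_\Delta-p_{\Delta^-}|<\eta$, and a vertical line through their interiors. Let this line lie over~$y_B$.

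\smallskip
\textsl{The motion.} Let $t$ range over $[\delta\tau,\tau]$. For a small $\gamma>0$, put $\Theta=R_o(\gamma\delta\tau)$; this rotation does not depend on~$t$. Define rotations~$M_B(t)$ by $M_{\mathrm{floor}}=1$ and
$$
M_B(t)\,g_\Delta(t)=M_{B^-}(t)\,g_{\Delta^-}(t)\,\Theta .
$$
Let $B$ perform the flex of Section~\ref{section_nets}, followed by~$M_B(t)$. Then $\Delta$, $\Delta^-$, and the geodesic segment between their points corresponding to~$y_B$ move as one rigid body. By~\eqref{eq_motion},
$$
M_B(t)=1+2tA_{m_B}+O(\tau^2),\qquad m_B=m_{B^-}+p_{\Delta^-}-p_\Delta+\frac{\gamma\delta\tau}{t}\,o .
$$
Apply $S_t^{-1}$ and let $\tau\to0$. Uniformly in $t/\tau\in[\delta,1]$, the moving polyhedron~$B$ approaches its model in~$\CZ$ sheared by~$m_B$. The geodesic segment approaches the vertical segment over~$y_B$ between the two sheared facets.

\smallskip
\textsl{Absence of intersections.} We have $|m_B|\le L(\gamma+\eta)$, where $L$ is the depth of the tree. Choose $\gamma$ so that shears of size $2L\gamma$ keep the bodies disjoint, inside $0<h<y_0$, and away from the struts except near the endpoints of the segments. This choice depends only on the fixed neighbourhoods. Then choose $\eta$ so that $2\eta<\gamma\delta y_0$ on~$D$.

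Relative to its parent, $B$ is raised by at least $\gamma\delta y_0-\eta>\eta$. By Proposition~\ref{propos_strut}(a), each sheared strut lies strictly between the two facets it serves. By~(b), the vertical segments meet the sheared bodies and struts only at their endpoints, and transversally. In view of~\eqref{eq_lip}, all these properties hold for the actual polyhedra when $\tau$ is small. Join the polyhedra by tubes of volume~$o(\tau)$ along the segments.

We obtain an embedded sphere in~$\Omega_\tau$, and only the floor enters $h<0$. The enclosed volume is $2t\mu(Q)+o(\tau)$, plus a nonnegative contribution of the struts. Its ratio to $\vol\Omega_\tau$ is thus $\kappa t/\tau+o(1)$, where $1-2\delta<\kappa\le1$. It remains to put $t=\tau\max(s,\delta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Fix $\delta>0$. By compactness, there is a finite set of continuous functions on~$\bS^n$ such that, for each $A\in\mathcal A$, the indicator~$1_A$ is within~$\delta$ of one of them in~$L^1$. Choose $r_0$ so that these functions oscillate by less than~$\delta$ on sets of diameter at most~$4r_0$.

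Let $D_r\subset\bS^{n-1}$ be the ball of radius~$r$ about~$o$. The set swept out by its closure under the rotations $\exp(\phi A_o)$, $0\le\phi\le r$, has diameter at most~$3r$ and volume of order~$r^n$. By the Vitali theorem, finitely many disjoint congruent copies of such sets, with $r<r_0$, lie in~$U$ and cover it up to volume less than~$\delta$. The wedge~$\Omega_\tau$ over~$D_r$ lies between two hyperplanes through the axis of these rotations. So its rotated copies can be stacked without overlaps, and as $\tau\to0$ the stack converges to the swept set, both in measure and in the Hausdorff metric. We obtain disjoint wedges $\Omega_1,\dots,\Omega_N\subset U$ that cover~$U$ up to volume~$\delta$, with flexes $P_i(s_i)$ from Proposition~\ref{propos_pixel}.

Each $P_i$ stays in a compact convex subset of~$\Omega_i$, and the complement of these subsets in~$U$ is connected. Since $n\ge3$, we can join the undersides of the floors in a chain by disjoint fixed polygonal arcs in~$U$ that avoid all moving parts. Tubes along these arcs, of total volume less than~$\delta$, give one embedded sphere with $N$ independent parameters $s_1,\dots,s_N$.

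Define $P_A$ by $s_i=\vol(A\cap\Omega_i)/\vol\Omega_i$. These numbers depend continuously on~$A$. Let $B_i$ be the region enclosed by~$P_i(s_i)$. The symmetric difference of $B_i$ and $A\cap\Omega_i$ is contained in their union, and also in the union of their complements in~$\Omega_i$. So its volume is at most $(2\min(s_i,1-s_i)+3\delta)\vol\Omega_i$. For any constant~$c$ we have $\min(s_i,1-s_i)\vol\Omega_i\le\int_{\Omega_i}|1_A-c|$. Hence the choice of~$r_0$ gives
$$
\sum_i\min(s_i,1-s_i)\vol\Omega_i\le(1+\sigma_n)\delta .
$$
Altogether $\vol(B_A\mathbin{\triangle}A)\le(4+5\sigma_n)\delta$, which is less than~$\epsilon$ for small~$\delta$.
\end{proof}

\section{Calculation of volume}\label{section_volume}

We return to arbitrary $K$ and~$\bell$. The space $\Sigma=\Sigma(K,\bell)$ is given by
\begin{equation}\label{eq_conf}
\langle x_v,x_v\rangle=1,\qquad\langle x_u,x_v\rangle=\cos\ell_{uv}.
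\end{equation}
For a ridge~$F$, let $x_F$ be an ordered list of its vertices and $G_F>0$ their Gram determinant. Let $\Delta_1$ and~$\Delta_2$ be the facets whose boundaries contain~$F$ with coefficients $-1$ and~$1$. Let $n_k$ be the unit vector in the span of~$\Delta_k$ that is orthogonal to~$F$ and points into~$\Delta_k$. It is a linear combination of the vertices with constant coefficients. Define the quarter turn~$J$ of~$F^\perp$ by $\langle Ja,b\rangle=\det(x_F,a,b)/\sqrt{G_F}$. Then
$$
u_F=e^{i\varphi_F}=\langle n_1,n_2\rangle+i\langle Jn_1,n_2\rangle
$$
is a polynomial in the vertices, invertible modulo~\eqref{eq_conf}. Summing Schl\"afli's formula over a cone on~$P$ (cf.~\cite[Lemma~9.1]{Gai15a}) and using $\sigma_n=2\pi\sigma_{n-2}/(n-1)$, we have
\begin{equation}\label{eq_Schlafli}
dV=\frac{\sigma_n}{2\pi}\sum_F\omega_F\,d\varphi_F,\qquad\omega_F=\frac{\vol F}{\sigma_{n-2}} .
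\end{equation}
Each solution of~\eqref{eq_conf} over the field~$\C((s))$ gives an \textit{order vector} $a=(a_F)$, where $a_F=\ord u_F$.

\begin{propos}\label{propos_max}
If a real vector $(c_F)$ is orthogonal to all order vectors, then $\sum c_F\varphi_F$ is locally constant on~$\Sigma$.
\end{propos}

\begin{proof}
Nearby points of~$\Sigma$ are joined by short semialgebraic paths, which lie piecewise in irreducible complex curves. On the smooth projective model of such a curve, the function $\sum c_F\log|u_F|$ is harmonic, and its singularities are removable by assumption. So it is constant, and $\sum c_F\,du_F/u_F=0$.
\end{proof}

The proof of the next proposition follows Li~\cite{Li26}. In Lobachevsky space the cycles that appear in it have zero volume, whereas in the sphere they have a degree. For earlier relations of this kind, see~\cite{Gai15b,GGLS}.

\begin{propos}\label{propos_degree}
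For any order vector, $\sum a_F\omega_F$ is an integer. If it is nonzero, then $\bS^{n-2}$ can be covered by congruent copies of ridges with at most $m$ vertices in total, where $m$ is the number of vertices of~$K$.
\end{propos}

\begin{proof}
Put $\CO=\C[[s]]$. Consider the graph of self-dual $\CO$-lattices in $\C((s))^{n+1}$, in which $L$ and~$L'$ are adjacent if $\dim_\C L/(L\cap L')=1$. The vertices of a facet~$\Delta$ and its unit normal span such a lattice~$L_\Delta$. For a ridge~$F$, put $\xi=n_1-iJn_1$ and $\eta=n_1+iJn_1$. Replacing $n_1$ with~$n_2$ multiplies these vectors by $u_F$ and~$u_F^{-1}$. Hence the lattices
$$
\CO x_F\oplus\CO s^j\xi\oplus\CO s^{-j}\eta,
$$
with $j$ running from $0$ to~$a_F$, form a path~$\gamma_F$ from $L_{\Delta_1}$ to~$L_{\Delta_2}$. For an oriented edge $e=(L,L')$, let $c_F\in\{0,\pm1\}$ be its coefficient in~$\gamma_F$, and put $Y_e=\sum c_FF$.

The chain $Y_e$ is a cycle. Indeed, for an $(n-3)$-face~$f$, the chain $\sum_F[F:f]\gamma_F$ is closed, and all its lattices contain the vertices of~$f$. Splitting these off identifies such lattices with the self-dual lattices of a three-dimensional space. The latter form the tree of $SO_3\cong PGL_2$, see~\cite[Ch.~II, \S1]{Ser80} and~\cite[Lemma~3.1]{Li26}. So this closed chain vanishes.

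The space $E=(L\cap L')/s(L+L')$ is a nondegenerate complex quadratic space of dimension~$n-1$. The vertices of~$Y_e$ map to~$E$, and the Gram matrices of its ridges are preserved. In $L/sL$, let $\bar\eta$ span the image of~$sL'$, and let $\bar\xi$ be any vector not orthogonal to~$\bar\eta$. Then $E=\bar\eta^\perp/\bar\eta$, and $\det(\,\cdot\,,\bar\xi,\bar\eta)/(i\langle\bar\xi,\bar\eta\rangle)$ is a volume form on~$E$ independent of these choices. Since $\det(x_F,\xi,\eta)=i\langle\xi,\eta\rangle\sqrt{G_F}$, its value on a ridge~$F$ of~$Y_e$ is $c_F\sgn(a_F)\sqrt{G_F}$.

Split $Y_e$ into cycles~$Y$ that are connected through $(n-3)$-faces. The vertices of each~$Y$ lie in one Euclidean real form of~$E$. Indeed, when we pass to an adjacent ridge, the new vertex is determined by the Gram matrix up to a reflection, and both choices are real. Thus $Y$ maps to~$\bS^{n-2}$, isometrically on each ridge. By the orientation computation, the degree of this map is $\pm\sum_{F\in Y}\sgn(a_F)\omega_F$. Summing the integers $\sum_{F\in Y}\sgn(a_F)\omega_F$ over all~$Y$ and all unoriented edges gives $\sum a_F\omega_F$. If the result is nonzero, then one of the maps is surjective.
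\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_poly}]
By Proposition~\ref{propos_degree}, there is a rational vector~$(r_F)$ such that $(\omega_F-r_F)$ is orthogonal to all order vectors. Now (a) follows from~\eqref{eq_Schlafli} and Proposition~\ref{propos_max}.

For~(b), consider the open set of complex configurations in which the Gram matrix of every facet has positive definite real part. Dividing convex combinations~$x$ of vertices by $\sqrt{\langle x,x\rangle}$ maps~$K$ to the complex quadric $\langle x,x\rangle=1$. This quadric retracts by deformation onto~$\bS^n$, and the volume form extends to a closed holomorphic form on it. So integration over a chain bounded by~$K$ defines $V\in\C/\sigma_n\Z$. The difference of the values of~$V$ at nearby configurations is the integral over the linear homotopy between them. Hence $\Psi=\exp(2\pi iV/\sigma_n)$ is a single-valued holomorphic function.

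Let $X$ be the complex Zariski closure of~$\Sigma$, and let $N$ be a common denominator of the~$r_F$. Each irreducible component of~$X$ has smooth real points. By~(a) and the identity theorem, $\Psi^N=\mathrm{const}\cdot\prod u_F^{Nr_F}$ on this component. The graph of~$\Psi$ over it is therefore an irreducible analytic subset of an algebraic set of the same dimension, so it is algebraic. A holomorphic map of algebraic varieties with an algebraic graph is regular~\cite[Prop.~8]{Ser56}. Thus $\Psi|_X$ is the restriction of a polynomial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_average}]
Passing to~$P^\eps$ replaces $\varphi_F$ with $\eps_F\varphi_F$ modulo~$\pi$, where $\eps_F=\prod_{v\in F}\eps_v$. Put $\omega_F^\eps=\eps_F\vol(F^\eps)/\sigma_{n-2}$. Then $dV(P^\eps)=\frac{\sigma_n}{2\pi}\sum\omega_F^\eps\,d\varphi_F$.

Fix one position of the polyhedron and a standard Gaussian vector~$\zeta$ in~$\E^{n+1}$. Let $\pi_\eps$ be the probability that the numbers $X_v=\langle\zeta,x_v\rangle$ have signs~$\eps_v$. For a ridge~$F$, let $\sum_{v\in F}Y_vx_v$ be an independent standard Gaussian vector in the span of~$F$. The~$Y_v$ have signs~$\eps_v$ with probability $\vol(F^\eps)/\sigma_{n-2}$. Therefore
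$$
\sum_\eps\pi_\eps\omega_F^\eps=\mathbf E\prod_{v\in F}\bigl(1_{X_v>0}-1_{Y_v<0}\bigr)=\pm\sum_{C'}(-1)^{\dim C'}\gamma(0,C')\,\beta(C',C).
$$
Here $C'$ runs over the faces of the cone~$C$ over~$F$, $\gamma(0,C')$ is the normalized external angle of~$C'$ at its apex, and $\beta(C',C)$ is the normalized internal angle of~$C$ at~$C'$. The last sum vanishes for every nonzero pointed cone, by McMullen's angle-sum relations~\cite{McM75}. So the mean of the volumes $V(P^\eps)$ with the weights~$\pi_\eps$ does not change.

In particular, $k_\eps=\pi_\eps$ solves the linear equations $\sum_\eps k_\eps\sum_Fa_F\omega_F^\eps=0$, one for each order vector. Their coefficients are integers, by Proposition~\ref{propos_degree} applied to~$P^\eps$. Hence they have a nonzero solution in nonnegative integers. Now apply Proposition~\ref{propos_max}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_edges}]
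Suppose that the volume is nonconstant and all edges have length at most $\ell\le1$. By~\eqref{eq_Schlafli} and Propositions~\ref{propos_max} and~\ref{propos_degree}, the sphere $\bS^{n-2}$ is covered by $m$ balls of radius~$\ell$. Each has volume less than $\sigma_{n-2}\ell^{n-2}$, so $\ell>m^{-1/(n-2)}$.

Conversely, let $b_1b_2b_3b_4$ be a flexing convex quadrilateral in~$\bS^2$ of diameter at most~$\ell$ and nonconstant area~$A$. Its join with~$\bS^{n-3}$ is embedded and encloses the volume $\sigma_nA/(4\pi)$. Triangulate the hemisphere $\{(w,s)\in\bS^{n-2}:s\ge0\}$, where $w\in\E^{n-2}$, with $O(\ell^{-(n-2)})$ vertices and edges of length at most~$\ell$. For each simplex and each $i$ modulo~$4$, the points $(w,sb_i)$ and $(w,sb_{i+1})$, where $(w,s)$ runs over the vertices of the simplex, span a rigid convex cell. These cells subdivide the join. Triangulating them without new vertices gives a polyhedron with $O(\ell^{-(n-2)})$ vertices and edges of length at most~$2\ell$.
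\end{proof}

\section{Conclusion}\label{section_conclusion}

\subsection{Monodromy of the volume}
It is asked in~\cite[Sect.~7.3]{Gai25} whether the volume can have a nonzero increment along a loop in the configuration space. This increment is $\sigma_n$ times the winding number of the polynomial in Theorem~\ref{thm_poly}(b), and it can be nonzero in every dimension. Indeed, the angles of a spherical rhombus with side $a<\pi/2$ satisfy $\cot(\varphi_1/2)\cot(\varphi_2/2)=\cos a$. When $\varphi_1$ makes a full turn, $\varphi_2$ makes a full turn in the opposite direction. Replace the two vertices with angle~$\varphi_2$ by their antipodes. Now all four angles turn in the same direction, so the area changes by~$\pm8\pi$. The volume of the join with~$\bS^{n-3}$ changes by~$\pm2\sigma_n$.

\subsection{Uniform approximation}
Theorem~\ref{thm_main} approximates regions in measure, which is the natural topology for questions about volume. It does not approximate their boundaries, since our polyhedra are spread throughout~$U$. We do not know the answer to the following question.

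\begin{question}
Is every smooth isotopy of a closed connected hypersurface in~$\bS^n$ a uniform limit of flexes of embedded polyhedra?
\end{question}

\end{document}
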